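\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\given}{\,|\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Distributed methods under communication constraints\\ are equivalent to linear measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
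\maketitle

\begin{abstract}
We consider the distributed signal-in-white-noise model with local noise level $\sigma$ and a bound on the total communication. We prove that every protocol with $T$ bits, however nonlinear or interactive, can be reproduced in total variation by noisy linear measurements of the signal with total energy of order $T/\sigma^2$, and conversely. The constants depend neither on the dimension nor on the number of machines. The equivalence holds on balls with radius of order $\sigma/\log^2T$, which is optimal up to logarithmic factors, and on every bounded convex class that can be estimated with this accuracy. It covers all decision problems at once. As examples, we find the rate at which a Gaussian prior can be tuned and the range of smoothness over which adaptive confidence balls exist.
\end{abstract}

\section{Introduction}

When data are spread over many machines and only a limited number of bits can be exchanged, which statistical tasks remain possible? In nonparametric models this question has so far been answered one task at a time.

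Szab\'o and van Zanten \cite{SZ20} and Zhu and Lafferty \cite{ZL18} found the minimax estimation rates over smoothness classes up to logarithmic factors, in random design regression and in the white noise model of \cite{SZ19}, respectively. Cai and Wei \cite{CW22} removed the logarithms in the latter model, and Yuan, Guo and Huang \cite{YGH25} treated all local sample sizes in the former. Adaptation is studied in \cite{SZ20,SZ22,CW22,KSGPP25} and testing in \cite{SVZ23}. The lower bounds in this literature and in its parametric counterpart \cite{ZDJW13,BGMNW16,BHO20,ACST22} control one numerical feature of the messages, such as a mutual information or the trace of a Fisher information. They do not describe the experiment that the messages generate.

The known rates suggest that such a description exists. With $n$ observations and $B$ bits per machine, the $L_2$-rate for an $s$-smooth function in the intermediate regime of \cite{SZ20,ZL18} is $(nB)^{-s/(2+2s)}$. A statistician who has no machines at all, but may choose vectors $a_t$ with $\sum\|a_t\|^2\le nB$ and observe $\ip{a_t}{f}+N(0,1)$, obtains the same rate. This is the adaptive sensing model of \cite{ACD13}. A similar agreement between bits and linear measurements was found for sparse vectors by Acharya, Canonne, Sun and Tyagi \cite{ACST22}. It is not clear in advance that the agreement is general. A machine can threshold its data, run a chi-square test or search a codebook, and it can do so repeatedly in response to other machines.

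We show that none of this helps by more than a constant factor, provided that the signal can be located to somewhat better than the local noise level. For every protocol with $T$ bits there is a sequence of linear measurements, with total energy of order $T/\sigma^2$, that generates the \emph{entire transcript} with nearly the right law, uniformly in the signal. The converse holds too. This is an equivalence of experiments in the spirit of Brown and Low \cite{BL96}, up to a constant factor in the budget. It turns questions about distributed estimation, adaptation, testing and confidence sets into questions about a linear Gaussian model, with no logarithmic loss. It also identifies a universal form of protocol, in which the machines speak once, in turn, and each reports one rounded linear functional of its data.

The closest general reductions that we know are of a different kind. Steinhardt, Valiant and Wager \cite{SVW16} simulate protocols by statistical queries. Their loss is exponential in the number of bits per sample, and the queries are nonlinear. Joseph, Mao, Neel and Roth \cite{JMNR19} use rejection sampling to make locally private protocols sequential, at a cost that depends on the protocol. Vuursteen \cite{V24} uses Le Cam theory to pass between two models that are both constrained. Our theorem is closer in form to the lifting theorems of communication complexity \cite{GPW20}. From that field, and in particular from Girish, Sinha, Tal and Wu \cite{GSTW23}, we take the idea of letting the machines disclose extra information so that their conditional laws stay regular. In \cite{GSTW23} this controls polynomials of degree one and two. We need all degrees simultaneously, at a total cost linear in $T$.

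The result has the following limits. We treat Gaussian white noise and not random design. The budget is the total number of bits, as in \cite{BGMNW16,CW22}. Lower bounds therefore apply to any number of machines, but the converse uses a number of machines proportional to $T$. The simulation of a protocol is sequential even if the protocol is not, and we do not claim that it is computationally efficient. Finally, some localization is required, and we prove that this requirement cannot be dropped.

\subsection{Notations}
The norm $\|\cdot\|$ is that of $L_2[0,1]$ or of a Euclidean space. For matrices and tensors it is the Hilbert--Schmidt norm, and $\preceq$ is the positive semidefinite order. We write $K$ for the Kullback--Leibler divergence, $I(\cdot\,;\cdot)$ for mutual information and $\|P-Q\|_\TV=\sup_A|P(A)-Q(A)|$. Logarithms are natural unless a base is shown. We fix an orthonormal wavelet basis $\psi_1,\psi_2,\ldots$, listed level by level, and let $B^s_{2,\infty}(L)$ be the set of $f$ with $\sum_{2^j\le k<2^{j+1}}\ip{f}{\psi_k}^2\le L^22^{-2js}$ for all $j\ge0$. The constants $c,C$ may change between occurrences. They are universal, except in statements about Besov balls and Gaussian priors, where they may depend on the fixed parameters of the problem.

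\section{Main results}

Machine $i=1,2,\ldots$ observes
\begin{equation}\label{eq:model}
dX^{(i)}_x=f(x)\,dx+\sigma\,dW^{(i)}_x,\qquad x\in[0,1],
\end{equation}
where $f\in L_2[0,1]$ is unknown and the $W^{(i)}$ are independent Brownian motions. Only the Hilbert space structure matters, so the equivalence theorems also hold for Gaussian means in $\RR^d$.

A \emph{protocol with $T$ bits} has a shared random seed, independent of the data, and runs for $T$ steps. At step $t$ the seed and the earlier bits determine a speaker $i_t$. The speaker publishes a bit $Y_t$, which is a measurable function of the seed, the earlier bits and $X^{(i_t)}$. The output is a measurable function of the seed and all bits. This is the blackboard model. It includes private randomness, one-round protocols and protocols in which machines speak many times. If $n$ observations are divided over $m$ machines that send $B$ bits each, then
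\[
\sigma^2=m/n,\qquad T=mB,\qquad T/\sigma^2=nB .
\]
By Markov's inequality, a protocol with $T$ bits in expectation agrees with one with $\lceil T/\delta\rceil$ bits outside an event of probability $\delta$.

A \emph{linear strategy with energy $E$} also has a seed. It chooses $a_1,a_2,\ldots\in L_2[0,1]$, each as a measurable function of the seed and the earlier responses, and receives
\[
Z_t=\ip{a_t}{f}+\eps_t,\qquad \eps_t\stackrel{iid}{\sim}N(0,1).
\]
It stops after finitely many steps and produces an output. We require $\sum_t\|a_t\|^2\le E$ whatever the responses. The same definition is used for an unknown vector in any Euclidean space.

The laws of the outputs of a protocol $\Pi$ and a strategy $S$ are denoted by $\Pi_f$ and $S_f$. We say that one \emph{reproduces} the other \emph{on $\FF$ within $\delta$} if $\|\Pi_f-S_f\|_\TV\le\delta$ for all $f\in\FF$. Their risks then differ by at most $\delta$, at every $f\in\FF$ and for every loss with values in $[0,1]$.

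\subsection{Local equivalence}

Our main theorem replaces an arbitrary protocol by linear measurements.

\begin{theorem}\label{thm:main}
There are universal constants $c_0\in(0,1]$ and $C_0$ with the following property. Let $T\ge1$, $\delta\in(0,1/10]$, $f_0\in L_2[0,1]$ and
\[
r(T,\delta)=\frac{c_0\delta^2}{\log^2(T/\delta)} .
\]
Every protocol with $T$ bits is reproduced on $\{f:\|f-f_0\|\le\sigma r(T,\delta)\}$ within $\delta$ by a linear strategy with energy $C_0T/(\delta\sigma)^2$.
\end{theorem}
\begin{proof}
See Section \ref{sec:main}.
\end{proof}

The ball in the theorem is infinite-dimensional and carries no smoothness restriction. Two of its points can produce transcripts with Kullback--Leibler divergence of order $T/\log^4T$, and the terms of degree two or more in the log-likelihood can diverge as well. The theorem therefore cannot be proved by dropping these terms. We simulate them instead.

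The opposite direction is more elementary.

\begin{theorem}\label{thm:converse}
For every $f_0$ and every linear strategy $S$ with energy $E$ there is a protocol $\Pi$, with messages of variable length, in which at most $2\sigma^2E$ machines speak. Each speaks once and sends a randomly rounded value of one linear functional of its data. If $\|f-f_0\|\le\sigma$, then each message has expected length at most $4$ given the earlier ones, and
\[
\|\Pi_f-S_f\|_\TV\le\|f-f_0\|/\sigma .
\]
\end{theorem}
\begin{proof}
See Section \ref{sec:converse}.
\end{proof}

Composing the two theorems gives a statement about protocols alone.

\begin{corollary}
Let $\sigma'\ge\sigma r(T,\delta)/\delta$, for instance $\sigma'=\sigma$. On the ball of Theorem \ref{thm:main}, every protocol with $T$ bits at noise level $\sigma$ is reproduced within $2\delta$ by a protocol as in Theorem \ref{thm:converse} at noise level $\sigma'$, with at most $2C_0\delta^{-2}T(\sigma'/\sigma)^2$ machines.
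\end{corollary}

Thus long messages, nonlinear local processing and repeated speaking together gain at most a constant factor. Moreover, bits can be traded against local sample size in every decision problem, since only $T/\sigma^2$ matters. At a radius larger by a power of $\log T$ the equivalence fails, even if a polynomial loss is allowed.

\begin{prop}\label{prop:sharp}
For all large $T$ there is a protocol with $T$ bits that no linear strategy with energy $T^2/\sigma^2$ reproduces within $1/2$ on $\{f:\|f\|\le\sigma\sqrt{24\log T}\}$.
\end{prop}
\begin{proof}
See Section \ref{sec:sharp}.
\end{proof}

\subsection{Global equivalence over convex classes}

Over a convex class the centre $f_0$ need not be known. It is enough that some protocol can estimate it.

\begin{theorem}\label{thm:global}
Let $\FF\subset L_2[0,1]$ be bounded and convex and let $\delta\in(0,1/10]$. Suppose that some protocol with $T$ bits yields an estimator $\hat f$ with
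\begin{equation}\label{eq:loc}
\sup_{f\in\FF}\PP_f\big(\|\hat f-f\|>\sigma r(T,\delta)/20\big)\le1/10 .
\end{equation}
Then, for a universal constant $C$,
\begin{enumerate}
\item[(i)] every protocol with $T$ bits is reproduced on $\FF$ within $2\delta$ by a linear strategy with energy $CT/(\delta\sigma)^2$;
\item[(ii)] every linear strategy with energy $T/\sigma^2$ is reproduced on $\FF$ within $3\delta$ by a protocol with at most $CT/\delta$ bits.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{sec:global}.
\end{proof}

\begin{corollary}\label{cor:besov}
Fix $s,L>0$ and $\delta\in(0,1/10]$. Let $T\to\infty$ and let $\sigma=\sigma_T\le1$ satisfy
\begin{equation}\label{eq:regime}
\sigma^{2/s}\,T\,(\log T)^{-4-4/s}\to\infty .
\end{equation}
Then both conclusions of Theorem \ref{thm:global} hold for $\FF=B^s_{2,\infty}(L)$ and all large $T$.
\end{corollary}
\begin{proof}
See Section \ref{sec:global}.
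\end{proof}

Up to logarithms, \eqref{eq:regime} says that $m^{1+s}B^s\gg n$. For a bounded number of bits per machine this reads $m\gg n^{1/(1+s)}$. If the local sample size is bounded, \eqref{eq:regime} holds for every $s>0$.

\subsection{Data-driven tuning and uncertainty quantification}

We give two applications, in both of which the theorems above leave only a short Gaussian calculation. Write $N=T/\sigma^2=nB$.

The first concerns the choice of a hyperparameter from distributed data, a difficulty raised in \cite{SZ19}. Let the signal be drawn, once for all machines, from the prior
\begin{equation}\label{eq:prior}
f=\tau^{-1/2}\sum_{k\ge1}k^{-1/2-s}\zeta_k\psi_k,\qquad\zeta_k\stackrel{iid}{\sim}N(0,1),
\end{equation}
with unknown $\tau\in[1/2,3/2]$. Let $\PP^\tau$ be the joint law of the signal and the data.

\begin{theorem}\label{thm:tuning}
Fix $s>0$ and assume \eqref{eq:regime}. There are $c,C>0$ such that, for all large $T$, some protocol with $T$ bits yields an estimator with
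\[
\sup_\tau\PP^\tau\big(|\hat\tau-\tau|>CN^{-\frac1{4+4s}}\big)\le1/10,
\]
while every estimator based on a protocol with $T$ bits satisfies
\[
\sup_\tau\PP^\tau\big(|\hat\tau-\tau|\ge cN^{-\frac1{4+4s}}\big)\ge1/3 .
\]
\end{theorem}
\begin{proof}
See Section \ref{sec:tuning}.
\end{proof}

The lower bound compares two mixtures, each of which is easy to distinguish from any fixed signal, and it covers machines that report quadratic statistics interactively. We do not know how to obtain it from the information inequalities cited in the introduction.

The second application concerns honest confidence balls. Recall that the estimation rate over $B^s_{2,\infty}(L)$ in the present regime is $N^{-s/(2+2s)}$ \cite{CW22}.

\begin{theorem}\label{thm:balls}
Fix $0<s<s'$, $L>0$ and $\alpha\in(0,1/10]$, and assume \eqref{eq:regime}. There are $c,C>0$ such that the following holds for all large $T$.
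\begin{enumerate}
\item[(i)] Some protocol with $T$ bits yields an $L_2$-ball that contains $f$ with probability at least $1-\alpha$, for all $f\in B^s_{2,\infty}(L)$. With probability at least $1-\alpha$ its radius is at most $CN^{-s/(2+2s)}$ if $f\in B^s_{2,\infty}(L)$, and at most
\[
C\max\big\{N^{-\frac{s'}{2+2s'}},\,N^{-\frac s{1+2s}}\big\}\quad\text{if }f\in B^{s'}_{2,\infty}(L).
\]
\item[(ii)] Every ball with this coverage that is based on $T$ bits has radius at least $cN^{-s/(1+2s)}$ with probability at least $1/2$ under $f=0$.
\end{enumerate}
In particular, the radius can adapt to the rate $N^{-s'/(2+2s')}$ if and only if $s'\le2s$.
\end{theorem}
\begin{proof}
See Section \ref{sec:balls}.
\end{proof}

The constraint changes both exponents, but the window $[s,2s]$ is the one known without constraints \cite{RV06}.

\section{Proofs of the equivalence}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

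The proof rests on three lemmas, which are proved in Section \ref{sec:lemmas}. For a random vector $X$ in $\RR^d$ we write
\[
\tilde X=X+\sqrt3\,G,
\]
where $G\sim N(0,I)$ is independent of everything else. We call the law of $X$ \emph{regular} if $\tilde X$ satisfies the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\Var g(\tilde X)\le6\,\EE\|\nabla g(\tilde X)\|^2
\end{equation}
for all smooth $g$ with $\EE g(\tilde X)^2<\infty$. The law $N(0,I)$ is regular. The first lemma splits any law into regular pieces, in such a way that half of the information in the label survives the added noise.

\begin{lemma}\label{lem:split}
For every law $\nu$ on $\RR^d$ with finite second moment there is a random probability measure $U$, whose law is a Borel function of $\nu$, with the following properties. If $X$ has conditional law $U$ given $U$, then $X\sim\nu$ and $I(X;U)\le2I(\tilde X;U)$. Almost surely $U$ is regular.
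\end{lemma}

Let $\ell_\nu(u)=\log\int e^{\ip ux}\nu(dx)$. If $q$ is real analytic with Taylor series $\sum_{k\ge1}\ip{q_k}{u^{\otimes k}}$, where the $q_k$ are symmetric tensors, we put
\[
\|q\|_\rho^2=\sum_{k\ge1}\rho^{2k-2}\|q_k\|^2 .
\]
The second lemma bounds the movement of all conditional cumulants by the information disclosed.

\begin{lemma}\label{lem:cumulants}
Let $X\sim N(0,I)$ and let $\GG_0\subset\cdots\subset\GG_T$ be a filtration with $\GG_0$ trivial. Suppose that the conditional law $\nu_t$ of $X$ given $\GG_t$ is almost surely regular for each $t$. If $0<\rho\le1/(10\log(10T))$, then
\[
\sum_{t=1}^T\EE\|\ell_{\nu_t}-\ell_{\nu_{t-1}}\|_\rho^2\le C\,I(X;\GG_T).
\]
\end{lemma}

The third lemma replaces quadratic measurements by linear ones.

\begin{lemma}\label{lem:square}
Let $H$ be a Euclidean space and $\beta,\eta\in(0,1]$. Let $S$ be a linear strategy on $H\oplus(H\otimes H)$ with energy $E$ and a bounded number of steps. There is a linear strategy $S'$ on $H$, with energy $(1+\eta)^2E$ and a bounded number of steps, such that for all $\|v\|\le\beta$,
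\[
\|S'_v-S_{v\oplus(v\otimes v)}\|_\TV\le\beta\sqrt{\log(1+E)}+\sqrt\beta+8\beta/\eta^2 .
\]
\end{lemma}

\paragraph{Step 1: reductions.}
By translating and scaling the data we may assume that the noise level is $1$ and the signal is $\theta=(f-f_0)/\sigma$. A measurement of $\theta$ with vector $a$ amounts to a measurement of $f$ with vector $a/\sigma$. Put
\[
\lambda=\log(T/\delta),\qquad\rho=\frac1{10\lambda},\qquad r=\frac{\delta^2}{20\lambda^2}.
\]
We construct a strategy with energy $CT/\delta^2$ and error $C\delta$ for $\|\theta\|\le r$. The theorem follows on replacing $\delta$ by $\delta/C$.

Number the machines in the order in which they first speak. Since their data are i.i.d., this does not change the law of the transcript, and only machines $1,\ldots,T$ occur.

For each of the finitely many strings of earlier bits, the next bit is a function of the seed and of one data set. Under $\theta=0$, martingale convergence shows that it is a limit in probability of binary functions of the seed and the first $d$ coefficients of that data set. The likelihood ratio of one machine has second moment at most $e$ when $\|\theta\|\le1$. By Cauchy--Schwarz and a union bound, for large $d$ these approximations alter the transcript with probability at most $\delta$, uniformly in $\|\theta\|\le1$. We may thus assume that $X^{(i)}\sim N(\theta,I)$ in $\RR^d$.

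The strategy starts by drawing the seed of the protocol. We regard the seed as fixed from now on, all constructions being measurable in it.

\paragraph{Step 2: a refined protocol.}
Attach to machine $i$ a state $\nu^{(i)}$, initially $N(0,I)$. At step $t$ the speaker $i=i_t$ publishes its bit $Y_t$. Condition $\nu^{(i)}$ on the set of data that produce this bit, and apply Lemma \ref{lem:split} to the result to get a pair $(U,X)$. The speaker draws $U_t$ from the conditional law of $U$ given $X=X^{(i)}$ and publishes it. Its new state is $U_t$. The labels $U_t$ have no influence on the bits. Let $\GG_t$ be generated by $(Y_j,U_j)_{j\le t}$.

When all means are zero, induction shows that given $\GG_t$ the data sets are independent and their laws are the current states. In particular the states are almost surely regular and have all exponential moments. If instead $X^{(i)}\sim N(\theta_i,I)$, Bayes' formula shows that the data sets are still conditionally independent, with laws
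\begin{equation}\label{eq:tilt}
\exp\big(\ip{\theta_i}x-\ell_{\nu^{(i)}}(\theta_i)\big)\,\nu^{(i)}(dx).
\end{equation}
Let $Q_t$ be the conditional law of $(Y_t,U_t)$ given $\GG_{t-1}$ under $\theta=0$. Let $\nu$ be the state of the speaker before step $t$, and define
\[
q_t=\ell_{U_t}-\ell_\nu,\qquad\kappa_t=\int\|q_t\|_\rho^2\,dQ_t .
\]
Both $Q_t$ and $\kappa_t$ are functions of the history that do not involve $\theta$. By \eqref{eq:tilt}, the conditional law of $(Y_t,U_t)$ under $\PP_\theta$ is $e^{q_t(\theta)}\,dQ_t$. We claim that for a universal $C_1$ and all $\|\theta\|\le r$,
\begin{equation}\label{eq:cost}
\PP_\theta\Big(\sum_{t=1}^T\kappa_t>C_1T/\delta\Big)\le2\delta .
\end{equation}

Fix $i$. Let $\PP^i$ be the law under which machine $i$ has mean $0$ and all others have mean $\theta$. Write $X=X^{(i)}$ and let $T_i$ be the number of steps at which $i$ speaks. Under $\PP^i$ the chain rule gives $I(X;\GG_T)=I_1+I_2$, where
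\[
I_1=\sum_tI(X;Y_t\given\GG_{t-1}),\qquad I_2=\sum_tI(X;U_t\given\GG_{t-1},Y_t).
\]
Steps with $i_t\ne i$ contribute nothing, by conditional independence. Hence $I_1\le\EE^iT_i$. By Lemma \ref{lem:split} and the chain rule, $I_2\le2I(\tilde X;\GG_T)$, and this is finite because $I(\tilde X;\GG_T)\le I(\tilde X;X)$. The decay of entropy along the Ornstein--Uhlenbeck semigroup \cite[Chapter 5]{BGL14} states that
\[
K\big(\mu*N(0,3I),N(0,4I)\big)\le\tfrac14K\big(\mu,N(0,I)\big)
\]
for every law $\mu$. So $I(\tilde X;\GG_T)\le(I_1+I_2)/4$, and therefore $I_2\le I_1$. Lemma \ref{lem:cumulants} now yields
\begin{equation}\label{eq:hybrid}
\EE^i\sum_{t:\,i_t=i}\kappa_t\le C\,\EE^iT_i .
\end{equation}

Let $\Omega_i$ be the event that $d\PP_\theta/d\PP^i=\exp(\ip\theta{X^{(i)}}-\|\theta\|^2/2)$ lies in $[1/2,2]$. Under either measure its complement has probability at most $2e^{-1/(8r^2)}\le\delta/T$. Changing measure on both sides of \eqref{eq:hybrid} gives
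\[
\EE_\theta\Big[1_{\Omega_i}\sum_{t:\,i_t=i}\kappa_t\Big]\le2C\,\EE^iT_i\le2C(2\EE_\theta T_i+\delta).
\]
Since $\sum_iT_i=T$, the expectation of $\sum_t\kappa_t$ on $\bigcap_i\Omega_i$ is at most $CT$. This event has probability at least $1-\delta$, and Markov's inequality proves \eqref{eq:cost}.

\paragraph{Step 3: simulation from polynomial measurements.}
Let $J$ be the least integer with $2^J\ge3\lambda$, and define
\[
v_0=\theta/\rho,\qquad v_{j+1}=v_j\oplus(v_j\otimes v_j).
\]
Each power $v_0^{\otimes k}$ with $1\le k\le2^J$ occurs as a block of $v_J$. Suppose that $q$ is real analytic on $\RR^d$, $q(0)=0$ and $\|q\|_\rho<\infty$. Its Taylor series then converges to $q$ on the open ball of radius $\rho$. As $r\le\rho/2$, its Taylor polynomial $\bar q$ of degree $2^J$ satisfies
\begin{equation}\label{eq:taylor}
\bar q(\theta)=\ip{a(q)}{v_J},\qquad\|a(q)\|\le\rho\|q\|_\rho,\qquad|q(\theta)-\bar q(\theta)|\le2^{-3\lambda}\|q\|_\rho ,
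\end{equation}
where $a(q)$ has blocks $\rho^kq_k$ and is zero elsewhere.

We generate the refined transcript by rejection sampling, using linear measurements of $v_J$. The acceptance rule is a form of Poisson thinning, as in exact simulation \cite{BR05}. Fix a smooth, odd, $2\pi$-periodic function $g$ with $g(x)=x$ on $[-1,1]$. Write $g(x)=\sum_{j\ge1}c_j\sin(jx)$ and $c_*=\sum|c_j|$, and note that $\sum j^2|c_j|<\infty$. The procedure is Algorithm \ref{alg:sim}.

\begin{algorithm}[ht]
\caption{Simulating the refined protocol}\label{alg:sim}
\begin{algorithmic}[1]
\For{$t=1$ to $T$}
\State Compute $Q_t$ and $\kappa_t$ from the simulated history.
\State Abort if $\kappa_1+\cdots+\kappa_t>C_1T/\delta$.
\Repeat
\State Draw a proposal $(Y_t,U_t)\sim Q_t$ and a number $M\sim\mathrm{Poisson}(2\sqrt e\,c_*)$.
\For{$l=1$ to $M$}
\State Draw $j$ with probability $|c_j|/c_*$ and observe $Z=\ip{j\,a(q_t)}{v_J}+\eps$.
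\State Veto the proposal with probability $(1-\sgn(c_j)\sin Z)/2$.
\EndFor
\Until{the proposal has received no veto}
\EndFor
\end{algorithmic}
\end{algorithm}

Because $\EE\sin(x+\eps)=e^{-1/2}\sin x$, a single trial vetoes with probability $\frac12(1-e^{-1/2}g(\bar q_t(\theta))/c_*)$. A proposal is therefore accepted with probability exactly
\[
\exp\big(g(\bar q_t(\theta))-\sqrt e\,c_*\big).
\]
The accepted pair has a $Q_t$-density proportional to $e^{g(\bar q_t(\theta))}$. Its total variation distance from the correct conditional law is at most
\begin{equation}\label{eq:onestep}
\int\big|e^{g(\bar q_t(\theta))}-e^{q_t(\theta)}\big|\,dQ_t\le C2^{-3\lambda}\sqrt{\kappa_t}+C\int e^{|q_t(\theta)|}1_{\{|q_t(\theta)|>1\}}\,dQ_t ,
\end{equation}
by \eqref{eq:taylor}. The first term is at most $C\delta/T$, since $\kappa_t\le C_1T/\delta$.

For the second term let $X\sim\nu$ and $h(u)=\EE e^{\ip u{\tilde X-\EE X}}$. Applying \eqref{eq:poincare} to an exponential gives $h(u)\le h(u/2)^2/(1-\frac32\|u\|^2)$ for $\|u\|\le1/2$. We iterate this in the standard way \cite[Section 4.4]{BGL14}. Since $h(2^{-k}u)^{2^k}\to1$, we get $h(u)\le C$. Hence the convex function $\bar\ell(u)=\ell_\nu(u)-\ip u{\EE X}$ lies in $[0,C]$ for $\|u\|\le1/2$. Now $e^{q_t(\theta)}$ is a conditional expectation of $e^{\ip\theta X-\ell_\nu(\theta)}$. For $p=\pm1/(2r)$, Jensen's inequality gives
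\[
\int e^{pq_t(\theta)}\,dQ_t\le e^{\bar\ell(p\theta)-p\bar\ell(\theta)}\le e^{\bar\ell(p\theta)+\bar\ell(|p|\theta)}\le C .
\]
The second term of \eqref{eq:onestep} is thus at most $Ce^{-1/(2r)}\le C\delta/T$. Coupling the $T$ steps and using \eqref{eq:cost}, we find that Algorithm \ref{alg:sim} reproduces the refined transcript within $C\delta$.

The acceptance probability is bounded below by a universal constant. By Wald's identity and \eqref{eq:taylor}, step $t$ uses, in conditional expectation, at most $C$ measurements and energy at most $C\rho^2\kappa_t$. The expected totals are at most $CT$ and $C\rho^2T/\delta$. We abort before either total exceeds $1/\delta$ times its bound, which adds at most $2\delta$ to the error. This gives a linear strategy for $v_J$ with energy $C\rho^2T/\delta^2$ and a bounded number of steps.

\paragraph{Step 4: removing the tensor powers.}
Let $\beta=\delta^2/\lambda$. We have $\|v_0\|\le\beta/2$, $\|v_{j+1}\|^2=\|v_j\|^2(1+\|v_j\|^2)$ and $J\beta^2\le1$. By induction $\|v_j\|\le\beta$ for all $j\le J$. Apply Lemma \ref{lem:square} $J$ times with $\eta=1/J$. The energy grows by a factor of at most $e^2$. Since $J\le C\log\lambda$, the total error of these applications is at most
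\[
J\big(\beta\sqrt{C\lambda}+\sqrt\beta+8J^2\beta\big)\le C\delta .
\]
We end with a linear strategy for $v_0=\theta/\rho$ with energy $C\rho^2T/\delta^2$. This is a linear strategy for $\theta$ with energy $CT/\delta^2$. It applies the output map of the protocol to the simulated bits, and the proof is complete.

\subsection{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

We normalize as in Step 1 above, so that the signal is $\theta$, the noise level is $1$ and the energy is $E'=\sigma^2E$.

One machine can deliver an exact $N(\ip u\theta,2)$ variable, for any unit vector $u$, by dithered rounding with a random step size (see \cite{W00,HL22}). Let $R\sim\chi_3$ and $D\sim U[-1/2,1/2]$ be part of the seed. The machine computes $x=\int u\,dX^{(i)}$ and sends the integer $k$ nearest to $x/(2R)+D$. Given $x$ and $R$, the difference $2R(k-D)-x$ is uniform on $[-R,R]$. It is therefore standard normal and independent of $x$, so that $2R(k-D)\sim N(\ip u\theta,2)$. A signed unary code takes $|k|+2\le3+|x|/(2R)$ bits. Since $\EE R^{-1}=\sqrt{2/\pi}$, the expected length is less than $4$ when $\|\theta\|\le1$.

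It remains to run $S$ from at most $2E'$ such variables. A measurement with vector $a$ can be assembled from $l$ measurements with vector $a/\sqrt l$, so we may assume that $\|a_t\|^2\le1/2$. On the span of the vectors requested so far we maintain a matrix $\Gamma$ and a vector $w$. Between requests $\frac12I\preceq\Gamma\preceq I$, and conditionally on the responses already given, $w\sim N(\Gamma\theta,\Gamma)$. When the span gains a new orthonormal direction $e$, we extend $\Gamma$ by a diagonal entry $1$ and $w$ by an independent $N(\ip e\theta,1)$ coordinate. Suppose for the moment that these coordinates are free.

To answer a request $a$, draw $\eps\sim N(0,1)$ and return
\[
Z=\ip{\Gamma^{-1}a}w+\big(1-\ip a{\Gamma^{-1}a}\big)^{1/2}\eps .
\]
Then $Z\sim N(\ip a\theta,1)$. The vector $w-Za$ is independent of $Z$ and has law $N(\Gamma'\theta,\Gamma')$ with $\Gamma'=\Gamma-aa^\top$. These become the new $w$ and $\Gamma$. While $\Gamma$ has an eigenvalue below $1/2$, with unit eigenvector $u$, we obtain $z\sim N(\ip u\theta,2)$ from a new machine, add $zu/2$ to $w$ and add $uu^\top/2$ to $\Gamma$. This restores the invariant. After $M$ machines have spoken,
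\[
0\le\tr(I-\Gamma)=\sum_t\|a_t\|^2-M/2,
\]
so $M\le2E'$.

Finally, replace the free coordinates by $N(0,1)$ variables from the seed. Their directions are orthonormal, so by the chain rule and Bessel's inequality the Kullback--Leibler divergence between the two runs is at most $\|\theta\|^2/2$. Pinsker's inequality gives the stated error.

\subsection{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

For a linear strategy with energy $E$, the chain rule gives $K(S_0,S_f)\le\frac12\EE_0\sum_t\ip{a_t}f^2$. By the inequalities of Bessel and Pinsker, for all $h>0$ and any set $A$ of $d$ indices,
\begin{equation}\label{eq:spike}
\frac1d\sum_{k\in A}\|S_0-S_{h\psi_k}\|_\TV\le h\sqrt{E/(4d)} .
\end{equation}
Take $d=T^3$ and $h=\sigma\sqrt{8\log d}$. Let one machine report which of its first $d$ coefficients is largest. For large $T$ this takes fewer than $T$ bits, and under $f=h\psi_k$ with $k\le d$ the answer is $k$ with probability at least $1-1/d$. By \eqref{eq:spike}, the probability that a strategy with energy $T^2/\sigma^2$ outputs $k$ under $h\psi_k$, averaged over $k$, is at most $1/d+\sqrt{6(\log T)/T}$. This tends to zero.

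\subsection{Proofs of Theorem \ref{thm:global} and Corollary \ref{cor:besov}}\label{sec:global}

Put $\varrho=\sigma r(T,\delta)$. We use the usual majority rule. Suppose that each of $M$ independent estimates lies within $R/20$ of $f$ with probability at least $4/5$. Select one that is within $R/10$ of more than half of them. By Hoeffding's inequality, with probability at least $1-e^{-cM}$ such an estimate exists and is within $3R/20$ of $f$.

For (i), we first locate $f$ by linear measurements. Fix a countable dense subset $\FF_0$ of $\FF$. Suppose we hold a point $f_0\in\FF_0$ with $\|f-f_0\|\le R=2^j\varrho$, where $j\ge1$. By convexity
\[
f'=f_0+2^{-j}(f-f_0)\in\FF,\qquad\|f'-f_0\|\le\varrho\le\sigma r(T,1/10).
\]
Apply Theorem \ref{thm:main}, with centre $f_0$ and error $1/10$, to the protocol in \eqref{eq:loc}. We get a strategy with energy $CT/\sigma^2$ which, when it measures $f'$, estimates $f'$ within $\varrho/20$ with probability at least $4/5$. A measurement of $f'$ with vector $a$ amounts to a measurement of $f$ with vector $2^{-j}a$. Thus energy $C4^{-j}T/\sigma^2$ yields an estimate of $f$ within $R/20$ with probability at least $4/5$.

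Repeat this $C(j+\log(1/\delta))$ times, apply the majority rule, and move to the first point of $\FF_0$ within $R/4$ of the result. If a selection is impossible, keep $f_0$. Except with probability $2^{-j}\delta$, the new point is within $R/2$ of $f$. As $\FF$ is bounded, we can start at a large $j$ and descend to $j=1$. The total energy is at most $C\log(1/\delta)T/\sigma^2$, and with probability at least $1-\delta$ the final point is within $\varrho$ of $f$. Theorem \ref{thm:main}, applied at this centre to the given protocol, proves (i).

For (ii), run the protocol in \eqref{eq:loc} on $C\log(1/\delta)$ disjoint groups of machines. The majority rule gives a centre within $\varrho$ of $f$ with probability at least $1-\delta$. Run the protocol of Theorem \ref{thm:converse} at this centre on new machines, and stop it after $\lceil8T/\delta\rceil$ bits. The total error is at most $\delta+r(T,\delta)+\delta\le3\delta$.

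For the corollary we may assume that $L\ge1$. By Theorem 1 of \cite{CW22}, if $\sigma\le L$, $T'\ge(L/\sigma)^{2/(1+2s)}$ and enough machines are available, there is an estimator that uses at most $T'$ bits in expectation and has mean squared error at most $C(\sigma^2/T')^{s/(1+s)}$ over $B^s_{2,\infty}(L)$. Take $T'=T/20$, which is admissible for large $T$, and stop after $T$ bits. Condition \eqref{eq:regime} says precisely that
\begin{equation}\label{eq:small}
(\sigma^2/T)^{s/(2+2s)}=o(\sigma/\log^2T).
\end{equation}
So \eqref{eq:loc} follows from Markov's inequality.

\section{Proofs for the applications}

\subsection{Proof of Theorem \ref{thm:tuning}}\label{sec:tuning}

By the law of large numbers we can choose $L$ such that the prior \eqref{eq:prior} gives mass at least $0.99$ to $B^s_{2,\infty}(L)$ for all $\tau\in[1/2,3/2]$. We use Corollary \ref{cor:besov} with $\delta=0.01$.

For the upper bound, measure with $a_l=l^{1/2+s}\psi_l$ for $l\le k$. The energy is at most $k^{2+2s}$ and the responses are i.i.d.\ $N(0,1+1/\tau)$. They determine $\tau$ within $Ck^{-1/2}$ with probability $0.99$. Take $k$ to be a small multiple of $N^{1/(2+2s)}$ and apply Theorem \ref{thm:global}(ii) with a small multiple of $T$ in place of $T$.

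For the lower bound, consider a linear strategy with energy $E=CN$. Let $\Sigma\psi_l=l^{-1-2s}\psi_l$, and put
\[
H=\sum_t(\Sigma^{1/2}a_t)(\Sigma^{1/2}a_t)^\top,\qquad b=\sum_tZ_t\Sigma^{1/2}a_t .
\]
Under $\PP^\tau$, the density of the seed and the responses relative to their law under $f=0$ is
\[
p_\tau=\det(I+H/\tau)^{-1/2}\exp\big(\tfrac12\ip b{(\tau I+H)^{-1}b}\big).
\]
The exponent is convex in $\tau$. If $h_j$ are the eigenvalues of $H$ and $0<\eta\le1/2$, it follows that
\[
\log\frac{\sqrt{p_{1+\eta}\,p_{1-\eta}}}{p_1}\ge\frac14\sum_j\log\frac{1-\eta^2}{1-\eta^2(1+h_j)^{-2}}\ge-\eta^2\sum_j\min(h_j,1).
\]
Compress $H$ to the span of the $\psi_l$ with $l>k$. By eigenvalue interlacing, $\sum_j\min(h_j,1)\le k+Ek^{-1-2s}$, whatever vectors were chosen. This is at most $Ck$ for $k=\lceil N^{1/(2+2s)}\rceil$. Integrating against $p_1$ shows that the Hellinger affinity of $p_{1+\eta}$ and $p_{1-\eta}$ is at least $e^{-C\eta^2k}$. For $\eta=ck^{-1/2}$ their total variation distance is at most $0.1$.

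By Theorem \ref{thm:global}(i), the outputs of any protocol under $\tau=1\pm\eta$ are then at distance at most $0.1+2(0.01+0.02)<1/3$. The two-point argument finishes the proof.

\subsection{Proof of Theorem \ref{thm:balls}}\label{sec:balls}

For (i), it suffices by Corollary \ref{cor:besov} to give a linear strategy with energy $6N$ and error probabilities at most $\alpha/2$, since replacing $N$ by a constant multiple affects only the constants.

For $\gamma\in\{s,s'\}$, spend energy $N$ evenly on the first $\lceil N^{1/(2+2\gamma)}\rceil$ coefficients. The resulting projection estimator $\hat f_\gamma$ has mean squared error at most $CN^{-\gamma/(1+\gamma)}$ on $B^\gamma_{2,\infty}(L)$. We estimate its loss in two stages, as is done for quadratic functionals in \cite{BRS23}. Let $D=\lceil N^{1/(1+2s)}\rceil$ and let $g\in\RR^D$ consist of the first $D$ coefficients of $f-\hat f_\gamma$. Energy $N$ yields $y\sim N(g,(D/N)I)$. One more measurement, of energy $N$ in the direction of $y$, yields $z=\ip yg+\|y\|N^{-1/2}\eps$. Given $\hat f_\gamma$,
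\[
\EE(z-\|g\|^2)^2\le2\|g\|^2D/N+(D/N)^2 .
\]
By Chebyshev's inequality, $|z-\|g\|^2|\le\|g\|^2/2+CD/N$ with probability at least $1-\alpha/8$. On $B^s_{2,\infty}(L)$, the coefficients beyond $D$ have squared norm at most $CD^{-2s}\le CD/N$. On this event, therefore, the ball around $\hat f_\gamma$ with squared radius $2\max(z,0)+C'D/N$ contains $f$ if $C'$ is large, and its squared radius is at most $3\|\hat f_\gamma-f\|^2+CD/N$. We report the smaller of the two balls. Markov's inequality for $\|\hat f_\gamma-f\|^2$ gives the bounds on the radius.

For (ii), apply Theorem \ref{thm:main} with $f_0=0$ and $\delta=0.01$ to obtain a strategy with energy $CN$. Use \eqref{eq:spike} with $A$ a resolution level of size $d$ and $h=Ld^{-s}$. If $d$ is a large enough multiple of $N^{1/(1+2s)}$, some $f_1=h\psi_k\in B^s_{2,\infty}(L)$ has $\|S_0-S_{f_1}\|_\TV\le0.1$. By \eqref{eq:small}, $h\le\sigma r(T,\delta)$ for large $T$, and so $\|\Pi_0-\Pi_{f_1}\|_\TV\le0.12$. Under $f=0$ the ball then contains both $0$ and $f_1$ with probability at least $1-2\alpha-0.12>1/2$. In that case its radius is at least $h/2$.

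\section{Technical lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:split}}

We choose the decomposition by a variational principle. Decomposing a measure into concentrated pieces by decreasing an information functional is an idea of Austin \cite{A18}. The link between such functionals and maximal correlation is discussed in \cite{AGKN13}.

For a law $\mu$ let $\iota(\mu)=I(X;\tilde X)$, where $X\sim\mu$. Among the laws $\pi$ of random measures $U$ with $\EE U=\nu$, minimize
\[
\Phi(\pi)=\int\Big(\iota(\mu)+\frac12K(\mu,\nu)\Big)\pi(d\mu)=I(X;\tilde X\given U)+\frac12I(X;U).
\]
The admissible set is weakly closed, and it is tight because the mean measure is fixed. The integrand is nonnegative and weakly lower semicontinuous, since relative entropy is jointly so. A minimizer therefore exists. It can be chosen as a Borel function of $\nu$ by \cite[Corollary 1]{BP73}, which provides Borel minimizers for Borel functions that are lower semicontinuous on the compact sections of a Borel set in a product of Polish spaces.

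Comparison with the constant $U=\nu$ gives $\Phi(\pi)\le I(X;\tilde X)<\infty$. Since $I(X;\tilde X\given U)=I(X;\tilde X)-I(\tilde X;U)$, this is the inequality $I(X;U)\le2I(\tilde X;U)$.

To prove regularity, take a bounded continuous function $\phi$, a Borel set $A$ of measures and a small $\eps>0$. Let $\xi=\pm1$ have conditional mean $\eps1_A(U)\phi(X)$ given $(U,X)$. The conditional law of $X$ given $(U,\xi)$ is another admissible random measure. By the chain rule, its value of $\Phi$ is
\[
\Phi(\pi)-I(\xi;\tilde X\given U)+\tfrac12I(\xi;X\given U).
\]
Minimality gives $I(\xi;\tilde X\given U)\le\frac12I(\xi;X\given U)$. A sign with mean $x$ has entropy $\log2-x^2/2+O(x^4)$. Dividing by $\eps^2$ and letting $\eps\to0$, we find
\[
\EE\Big[1_A(U)\Var\big(\EE[\phi(X)\given\tilde X,U]\,\big|\,U\big)\Big]\le\frac12\,\EE\Big[1_A(U)\Var\big(\phi(X)\given U\big)\Big].
\]
The set $A$ is arbitrary, and one countable family of functions $\phi$ is dense in $L_2(\mu)$ for every $\mu$. So for $\pi$-almost every $\mu$, if $X\sim\mu$, the map $\phi(X)\mapsto\EE[\phi(X)\given\tilde X]$ has norm at most $1/\sqrt2$ on centred square integrable functions. Its adjoint has the same norm. With the Gaussian Poincar\'e inequality, applied given $X$, this yields
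\[
\Var g(\tilde X)=\Var\EE[g(\tilde X)\given X]+\EE\Var(g(\tilde X)\given X)\le\tfrac12\Var g(\tilde X)+3\,\EE\|\nabla g(\tilde X)\|^2 ,
\]
which is \eqref{eq:poincare}.

\subsection{Proof of Lemma \ref{lem:cumulants}}

Conditional means form a martingale, but higher conditional cumulants do not. We show that, taken together, they are generated by nested projections that are almost orthogonal.

Write $\EE_t=\EE[\,\cdot\given\GG_t]$ and $\Psi_t(u)=\EE_te^{\ip u{\tilde X}}=\exp(\ell_{\nu_t}(u)+\frac32\|u\|^2)$. The Appell polynomials $e_{t,k}$, which take values in the symmetric $k$-tensors, are defined by
\[
e_t(u):=\frac{e^{\ip u{\tilde X}}}{\Psi_t(u)}=\sum_{k\ge0}\ip{e_{t,k}(\tilde X)}{u^{\otimes k}} .
\]
We have $e_{t,0}=1$ and $\EE_te_{t,k}=0$ for $k\ge1$. If $A$ is a symmetric $k$-tensor with slices $A_1,\ldots,A_d$, then differentiating the generating function gives $\partial_l\ip A{e_{t,k}}=\ip{A_l}{e_{t,k-1}}$. By \eqref{eq:poincare} and induction, $\EE_t\ip A{e_{t,k}}^2\le6^k\|A\|^2$. By duality, every square integrable random variable $\zeta$ satisfies
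\begin{equation}\label{eq:appell}
\|\EE_t[\zeta\,e_{t,k}]\|^2\le6^k\,\EE_t\zeta^2 .
\end{equation}

Let $\mathcal H$ be the Hilbert space of formal power series $F(u)=\sum_{k\ge0}\ip{F_k}{u^{\otimes k}}$ with random symmetric coefficients and norm
\[
\|F\|_{\mathcal H}^2=\sum_{k\ge0}\rho^{2k}\EE\|F_k\|^2<\infty .
\]
Acting on coefficients, $\EE_t$ is an orthogonal projection of $\mathcal H$. Define $P_tF=\EE_t[Fe_t]$. Apply \eqref{eq:appell} to each entry of each $F_j$, and recall that symmetrization does not increase the norm of a tensor. This shows that the term of degree $k$ in $e_t$ contributes an operator of norm at most $(\sqrt6\rho)^k$ to $P_t$. Hence
\begin{equation}\label{eq:near}
\|P_t-\EE_t\|_{\mathcal H\to\mathcal H}\le\sum_{k\ge1}(\sqrt6\rho)^k\le4\rho .
\end{equation}

Let $a\le b$ be two times. Since $\EE_be_b=1$, we have $P_bP_a=P_a$. Since $\EE_be_a=\Psi_b/\Psi_a$, we have $e_b\,\EE_be_a=e_a$, and so
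\[
\EE_b[(P_bF)e_a]=\EE_b[Fe_b]\,\EE_be_a=\EE_b[Fe_a].
\]
Applying $\EE_a$ gives $P_aP_b=P_a$.

Put $\Delta_{a,b}=(P_b-P_a)F$. For $a<t<b$ these identities show that $\Delta_{a,t}=P_t\Delta_{a,b}$ and $\Delta_{t,b}=(I-P_t)\Delta_{a,b}$. By \eqref{eq:near} and the Pythagorean theorem for $\EE_t$,
\[
\|\Delta_{a,t}\|_{\mathcal H}^2+\|\Delta_{t,b}\|_{\mathcal H}^2\le(1+4\sqrt2\rho)^2\|\Delta_{a,b}\|_{\mathcal H}^2 .
\]
We bisect the time interval repeatedly, as in the classical estimates for bases in uniformly convex spaces \cite{GG71}. The bound on $\rho$ gives
\begin{equation}\label{eq:bessel}
\sum_{t=1}^T\|(P_t-P_{t-1})F\|_{\mathcal H}^2\le(1+4\sqrt2\rho)^{2\lceil\log_2T\rceil}\|\Delta_{0,T}\|_{\mathcal H}^2\le C\|F\|_{\mathcal H}^2 .
\end{equation}

It remains to choose $F$. The vector $V=X-G/\sqrt3$ has law $N(0,\frac43I)$ and is independent of $\tilde X$. Let $F=\EE[V\given\GG_T,\tilde X]$, and regard each of its coordinates as a constant power series. Because $G$ is independent of $(X,\GG_T)$,
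\[
P_tF=\frac{\EE_t\big[(X-G/\sqrt3)\,e^{\ip u{X+\sqrt3G}}\big]}{\Psi_t(u)}=\nabla\ell_{\nu_t}(u)-u .
\]
The coefficients of degree $k-1$ in $\nabla q$ have total squared norm $k^2\|q_k\|^2$. Summing \eqref{eq:bessel} over the coordinates of $F$ therefore gives
\[
\sum_t\EE\|\ell_{\nu_t}-\ell_{\nu_{t-1}}\|_\rho^2\le C\,\EE\|F\|^2 .
\]
Any law $\mu$ with mean $x$ satisfies $\|x\|^2\le\frac83K(\mu,N(0,\frac43I))$, by the variational formula for relative entropy. Consequently,
\[
\tfrac38\EE\|F\|^2\le I(V;\GG_T,\tilde X)=I(V;\GG_T\given\tilde X)\le I(V,\tilde X;\GG_T)=I(X;\GG_T),
\]
and the lemma follows.

\subsection{Proof of Lemma \ref{lem:square}}

At step $t$ the strategy $S$ asks for $\ip{b_t}v+v^\top A_tv$ in standard Gaussian noise. We may take $A_t$ symmetric, and $\sum_t(\|b_t\|^2+\|A_t\|^2)\le E$. We will estimate one factor $v$ in the quadratic form and measure the other. The estimate can be very poor in norm, so the point is to estimate, in each pair of directions, the factor about which more is known.

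Take the side observations
\[
x_0=\beta^{-1/2}v+g_0,\qquad x_t=A_tv+g_t\quad(t\ge1),
\]
with independent $g_t\sim N(0,I)$. For $t\ge1$, the observation $x_t$ consists of linear measurements with total energy $\|A_t\|^2$. We remove $x_0$ at the end. Define
\[
\Lambda_t=\beta^{-1}I+\sum_{j=1}^tA_j^2,\qquad y_t=\Lambda_t^{-1}\Big(\beta^{-1/2}x_0+\sum_{j=1}^tA_jx_j\Big),\qquad R_t(z)=(\Lambda_t+zI)^{-1},
\]
and
\[
M_t=\int_0^\infty\Lambda_tR_t(z)^2\,A_t\,zR_t(z)\,dz .
\]
The matrix $zR_t(z)$ runs from $0$ to $I$ and has derivative $\Lambda_tR_t(z)^2$. Hence $M_t+M_t^\top=A_t$. In an eigenbasis of $\Lambda_t$ the entries of $M_t$ are $w_{kl}(A_t)_{kl}$, with $w_{kl}\ge0$ and $w_{kl}+w_{lk}=1$. Hence also $\|M_t\|\le\|A_t\|$.

Since $\int_0^\infty az^2(a+z)^{-4}\,dz=1/3$ for every $a>0$, Cauchy--Schwarz gives, for every unit vector $e$,
\[
\ip e{\Lambda_t^{-1/2}M_tv}^2=\Big(\int_0^\infty\ip{z\Lambda_t^{1/2}R_t(z)^2e}{A_tR_t(z)v}\,dz\Big)^2\le\frac13\int_0^\infty\|A_tR_t(z)v\|^2\,dz .
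\]
The resolvent expansion shows that $R_tA_t^2R_t\preceq R_{t-1}-R_t$. The sum over $t$ therefore telescopes. If $\Lambda$ is the final value of $\Lambda_t$, then
\begin{equation}\label{eq:telescope}
\sum_t\|\Lambda_t^{-1/2}M_tv\|^2\le\frac13v^\top\log(\beta\Lambda)\,v\le\frac{\beta^2}3\log(1+E).
\end{equation}

We compare two runs. In the first, $S$ receives the correct responses, with means $\ip{b_t}v+2v^\top M_tv$. In the second it receives the response to the linear measurement of $v$ with vector
\[
a_t=b_t+2M_t^\top y_t .
\]
The two means differ by $2(y_t-v)^\top M_tv$. In the first run $S$ does not use the side observations. Conditionally on all its requests, therefore, $y_t-v\sim N(0,\Lambda_t^{-1})$. By the chain rule and \eqref{eq:telescope}, the Kullback--Leibler divergence of the first run from the second is
\[
2\,\EE\sum_t\|\Lambda_t^{-1/2}M_tv\|^2\le\tfrac23\beta^2\log(1+E),
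\]
where the expectation refers to the first run. By Pinsker's inequality the runs are at distance at most $\beta\sqrt{\log(1+E)}$.

In the first run we also have
\[
\EE\sum_t\|2M_t^\top y_t\|^2\le4(\beta^2+\beta)\,\EE\sum_t\|M_t\|^2\le8\beta E .
\]
So this sum exceeds $\eta^2E$ with probability at most $8\beta/\eta^2$.

Let $S'$ be the second run with two changes. It aborts before the last sum would exceed $\eta^2E$, and it uses $g_0$ in place of $x_0$. The latter change costs at most $\|N(\beta^{-1/2}v,I)-N(0,I)\|_\TV\le\sqrt\beta$. The three errors add up to the stated bound. By the triangle inequality, the energy of $S'$ is
\[
\sum_t\big(\|A_t\|^2+\|b_t+2M_t^\top y_t\|^2\big)\le\big(\sqrt E+\eta\sqrt E\big)^2 ,
\]
as required.

\end{document}
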